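\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
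\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\phat}{^{\wedge}_p}

\begin{document}
\title{Complete intersections, Hochschild cohomology and centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benson, Greenlees and Shamir showed that the mod $p$ cochains on a normalizable space have a multiperiodic module theory when the loop space homology grows polynomially, and that for a finite space the periodicity operators can be found in Hochschild cohomology. We determine exactly which normalizable spaces have such operators: polynomial growth must hold, and the centralizers of elementary abelian subgroups must have virtually abelian fundamental groups. For the classifying space of any finite or compact Lie group, polynomial growth is therefore enough. In general it is not enough, even for an iterated sphere bundle over $BS^1$.
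\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The context.}
A Noetherian local ring is a complete intersection precisely when its Ext algebra grows polynomially. A single set of operators, as many as the codimension, then controls the resolutions of all finitely generated modules at once. Benson, Greenlees and Shamir \cite{BGS} studied the corresponding statements for $R=C^*(X;k)$, where $k=\mathbb{F}_p$ and $X$ is a connected $p$-complete space with finite fundamental group.

A \emph{normalization} of $X$ is a map $\nu:X\to B=BSU(n)\phat$ whose fibre $F$ has finite dimensional cohomology. (Allowing $B$ to classify any $p$-compact group gives the same normalizable spaces, by the existence of faithful linear representations; see \cite[Section 4]{BGS}.) Put $R^e=R\otimes_{C^*(B)}R$ and $HH^*(X|B)=\Ext^*_{R^e}(R,R)$. The \emph{finitely generated} modules are the $C^*(Y)$, for maps $Y\to X$ making $H^*(Y)$ finite over $H^*(X)$. We write $M/z$ for the iterated cofibre of $z_1,\dots,z_c$ on $M$. A normalizable space is
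\begin{description}
\item[gci] if $\sum_{i\le n}\dim H_i(\Omega X)=O(n^c)$ for some $c$;
\item[zci] if the centre $ZD(R)$ of the derived category has elements $z_1,\dots,z_c$ of non-zero degree such that $M/z$ is small for all finitely generated $M$;
\item[hhci] if, for some normalization, $HH^*(X|B)$ has elements $z_i$ of non-zero degree such that $R/z$ is small over $R^e$.
\end{description}
In the first two cases the least $c$ is called the g-codimension and the z-codimension. Tensoring over $R$ with $M$ shows that hhci implies zci.

The main theorem of \cite{BGS} is that gci is equivalent to a weaker module theoretic condition, eci. There, each successive self-map need only be defined on the cofibre of the previous one, so it need not give an operator on all modules. The stronger conclusion hhci was obtained for finite $X$. The authors raised the possibility that eci and zci are always equivalent.

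\subsection{The results.}
A map $\varphi:BW\to X$, with $W$ an elementary abelian $p$-group, is a \emph{monomorphism} if $H^*(BW)$ is finite over $H^*(X)$. Its \emph{centralizer} is the component $C_\varphi=\Map(BW,X)_\varphi$.

\begin{thm}\label{thm:main}
For a normalizable space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is hhci.
\item[(ii)] $X$ is zci.
\item[(iii)] $X$ is gci, and $\pi_1(C_\varphi)$ is virtually abelian for every monomorphism $\varphi:BW\to X$.
\end{enumerate}
When they hold, the z-codimension equals the g-codimension, the graded ring $HH^*(R|k)$ is Noetherian, and $H_*(\Omega X)$ is a finite module over it. If moreover all the groups $\pi_1(C_\varphi)$ are finite, then every normalization may be used in (i).
\end{thm}

This settles the case which motivated \cite{BGS}.

\begin{cor}\label{cor:groups}
Let $G$ be a finite group or a compact Lie group. For $X=BG\phat$ the conditions gci, eci, zci and hhci are equivalent, and they hold if and only if $H_*(\Omega X)$ is finite over a Noetherian ring $HH^*(C^*(BG)|k)$.
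\end{cor}

The condition on centralizers cannot be dropped, so eci and zci are different in general.

\begin{cor}\label{cor:counter}
At every prime there is a simply connected normalizable space, obtained from $BS^1$ by three spherical fibrations, which is gci and eci but not zci.
\end{cor}

\subsection{Relation to other work.}
The finite case rests on the structure theory of F\'elix, Halperin and Thomas \cite{FHT} and on Shamir's spectral sequence \cite{Sh}; see also Jones and McCleary \cite{JM}. In that case there are only finitely many differentials, and each is evaded by passing to a $p$th power. Our task is to show that finitely many $p$th powers still suffice when $X$ is infinite dimensional. In \cite{BGS} hhci is deduced from gci for infinite $X$ under extra hypotheses, such as $HH^*(X|B)$ being Noetherian. In his recent work on singularity categories, Greenlees \cite{Gr} likewise supplements polynomial growth by a hypothesis on Hochschild cohomology. Corollary \ref{cor:groups} obtains the Hochschild classes from the growth alone.

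Our use of valuations and blow-ups follows the pattern of Raynaud--Gruson flattening \cite{RG}, and was guided by an analogy with the fibrewise criterion for semi-ampleness of Cascini and Tanaka \cite{CT}. The counterexample was suggested by the smallness of centres of Iwasawa algebras \cite{Ar}. It is an equivariant form of the Heisenberg example that separates the conditions rationally \cite{GHS}.

\subsection{Organization of the paper.}
Section \ref{sec:prelim} collects prerequisites, and Section \ref{sec:nec} shows that (ii) implies (iii). For the converse we restrict to an elementary abelian subgroup $V$ of $SU(n)$ and argue by induction on its rank. Section \ref{sec:fixed} studies the homotopy fixed points of $V$ on $F$. Section \ref{sec:val} gives a valuative criterion for $p$-power powers to survive a homotopy fixed point spectral sequence, and Section \ref{sec:key} verifies it at a fixed point. The induction is carried out in Section \ref{sec:proof}, and the corollaries are proved in Section \ref{sec:examples}.

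\section{Cochains and local systems}\label{sec:prelim}

Coefficients are in $k$, degrees are homological, and all module constructions are derived. A space is \emph{finite} if its cohomology is finite dimensional.

\subsection{Building.}
An object \emph{finitely builds} the members of the thick subcategory it generates. If $x_1,\dots,x_n$ are central and nilpotent on $M$, then $M/x$ finitely builds $M$. A module has \emph{level} at most $s$ if it is a retract of one built from free modules in $s$ steps. We use the \emph{ghost lemma}: a composite of $s$ maps which are zero on homotopy annihilates every map from such a module. Over a polynomial ring in $n$ variables every module has level at most $n+1$.

Elements $x_1,\dots,x_n$ of even degree in the homotopy of an $E_2$-algebra $\cA$ determine a map of associative algebras $k[x_1,\dots,x_n]\to\cA^{\otimes n}\to\cA$. Polynomial rings will always act in this way.

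\subsection{Local systems.}
Let $\Loc(Z)$ be the category of local systems of $k$-complexes on $Z$. For connected $Z$ these are the $C_*(\Omega Z)$-modules. Suppose $Z$ has finite type and $\pi_1Z$ is a finite $p$-group. The Eilenberg--Moore theorem \cite{Dw} gives
\begin{equation}\label{eq:EM}
k\otimes_{C^*(Z)}C^*(Z;L)\simeq L_x
\end{equation}
when $L$ is bounded above and of finite type. Hence $C^*(Z;-)$ is fully faithful on such $L$, and $C^*(Z;L)$ is small exactly when $L_x$ has finite dimensional homology. For $Z=BW$ with $W$ a finite $p$-group, we write $L^{hW}=C^*(BW;L)$, and (\ref{eq:EM}) holds for all $L$ because $k$ is small over $C^*(BW)$.

Applying full faithfulness to the diagonal $X\to X\times_BX$ gives
\[HH^*(X|B)=H^*(X;A),\qquad A_x=C_*(\Omega_xF),\]
where the loops are taken in the fibre through $x$. Restriction to a point is the shearing map to $\Ext^*_{R^e}(R,k)=H_*(\Omega F)$. In the same way $HH^*(R|k)=H^*(X;C_*(\Omega_xX))$.

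\begin{lemma}\label{lem:koszul}
Let $M=C^*(Z;L)$ be as in (\ref{eq:EM}), and let $z_1,\dots,z_c\in ZD(C^*(Z))$ have non-zero degree. Then $M/z$ is small if and only if $\Ext^*(M,k)$ is finite over the algebra generated by the $z_i$ of positive degree.
\end{lemma}

\begin{proof}
Put $H_i=\Ext^*(M/(z_1,\dots,z_i),k)$. It is bounded below and of finite type, and $M/z$ is small exactly when $H_c$ is finite dimensional. Elements of negative degree act as zero on $k$. Up to a shift, $H_i$ is an extension of the kernel and cokernel of $z_i$ on $H_{i-1}$. By the graded Nakayama lemma, $H_i$ is finitely generated over the algebra in question if and only if $H_{i-1}$ is. Finally, each $z_i$ is nilpotent on $H_c$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Sh}}]\label{lem:power}
Let $L$ be a local system of $k$-algebras on $Z$ with $H^s(Z;\pi_*L)=0$ for large $s$. Every central element of even degree in $H^0(Z;\pi_*L)$ has a $p$-power power which lifts to $H^*(Z;L)$, and the kernel of $H^*(Z;L)\to H^0(Z;\pi_*L)$ is nilpotent.
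\end{lemma}

\begin{proof}
The spectral sequence is multiplicative with finitely many columns, and a derivation kills the $p$th power of a central element of even degree.
\end{proof}

\subsection{Pro-$p$ spaces.}
Homotopy fixed points may have infinite fundamental groups, so we form them among pro-$p$ spaces, with continuous cohomology. A pro-$p$ $W$-space $F$ is a pro-$p$ space $F_{hW}$ over $BW$. We write $|Z|$ for the homotopy limit of a pro-$p$ space $Z$, and use the following facts, with $W$ elementary abelian.
\begin{enumerate}
\item[(P1)] The functor $C^*$ takes pullbacks to tensor products \cite{DG,Lu}. A simply connected $Z$ of finite type has $H^*(Z)=H^*(|Z|)$. A connected $p$-complete space of finite type with finite fundamental group is the homotopy limit of its pro-$p$ completion \cite{Mo,Lu}.
\item[(P2)] $H^*(\Map(BW,Z))=T_WH^*(Z)$ \cite{La,Mo}. In degree zero, this says in particular that distinct homotopy classes $BW\to Z$ induce linearly independent maps in cohomology.
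\item[(P3)] If $F$ is a finite pro-$p$ $W$-space, then $F^{hW}$ is finite, and $H^*(F_{hW})\to H^*(BW\times F^{hW})$ becomes an isomorphism on inverting the Bocksteins of the non-zero classes in $H^1(BW)$. This is algebraic Smith theory \cite{DW,LZ} combined with (P2).
\end{enumerate}

From now on $V$ is elementary abelian of rank $d$, and $t_1,\dots,t_d$ are the Bocksteins of a basis of $H^1(BV)$. Put $Q=k[t_1,\dots,t_d]$ and $\fm=(t_1,\dots,t_d)$. For $W\subseteq V$ let $a_W$ be the product of the linear forms in $Q$ whose restriction to $W$ is non-zero. It restricts to zero on every subgroup not containing $W$. Let $t^W$ be a basis of the linear forms vanishing on $W$. Since $V/W$ acts freely on the corresponding torus,
\begin{equation}\label{eq:torus}
C^*(BV)/t^W\ \text{ is finitely built by }\ C^*(BW).
\end{equation}

\section{zci spaces have virtually abelian centralizers}\label{sec:nec}

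The obstruction comes from a polynomial identity which central operators force on an endomorphism ring.

\begin{prop}\label{prop:nec}
If $X$ is zci, then it is gci with g-codimension at most its z-codimension, and $\pi_1(C_\varphi)$ is virtually abelian for each monomorphism $\varphi:BW\to X$.
\end{prop}

\begin{proof}
The statement about growth is Lemma \ref{lem:koszul} for $M=k$.

Put $\Lambda=C^*(BW)$ and $\cD=\End_R(\Lambda)$. By Lemma \ref{lem:koszul}, $\Ext_R^*(\Lambda,k)$ is finite over $k[z]$ for some finite set $z$ of elements of even degree in $ZD(R)$. Let $x$ be the set of Chern classes in $H^*(B)$. Both $x$ and $z$ act centrally on $\pi_*\cD$. Filtering the target by the skeleta of $BW$ gives a spectral sequence
\[H^*(BW;\Ext^*_R(\Lambda,k))\Rightarrow\pi_*\cD\]
of finitely generated $k[x,z]$-modules. It is finite in each bidegree, so the filtration on $\pi_*\cD$ is complete and Hausdorff. By successive approximation, all elements of sufficiently high filtration lie in $(x)\pi_*\cD$. Hence $\pi_*\cD/(x)$ is generated over $k[z]$ by finitely many elements, say $N$. Each ring $\pi_*\cD/(x)^j$ is then generated by $N$ elements as a module over a central subring, so it satisfies the standard identity of degree $N+1$. Since $\bigcap_j(x)^j\pi_*\cD=0$, so does $\pi_*\cD$.

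The profinite group $\pi=\pi_1(C_\varphi)$ acts on $BW$ over $X$, which gives a ring map $k[\pi]\to\pi_0\cD$. The image of $\gamma\in\pi$ is adjoint to the map $\Lambda\otimes_R\Lambda\to\Lambda$ induced by
\[s_\gamma=(1,1,\gamma):BW\lra BW\times_XBW.\]
The image of $W$ in $\pi$ is central, and $s_\gamma\simeq s_{\gamma'}$ only if $\gamma$ and $\gamma'$ agree modulo this image. Choose an open subgroup $\pi'$ meeting the image trivially. By (P2), $k[\pi']$ embeds in $\pi_0\cD$, so it satisfies a polynomial identity. By Passman's theorem \cite{Pa}, $\pi'$ has a subgroup of finite index with finite commutator subgroup. Being residually finite, $\pi'$ is virtually abelian.
\end{proof}

\section{Homotopy fixed points}\label{sec:fixed}

We need two facts from Smith theory: homotopy fixed points behave like the fixed points of a finite complex, and they inherit polynomial growth.

\subsection{Cells.}
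Let $F$ be a finite pro-$p$ $V$-space. A point of $F^{hU}$, for $U\subseteq V$, makes $C^*(BU)$ into a $C^*(F_{hV})$-module. Call this a \emph{cell of type $U$}.

\begin{lemma}\label{lem:cells}
The module $C^*(F_{hV})$ is finitely built by cells. The fibre of
\[C^*(F_{hV})\lra C^*((F^{hW})_{hV})\]
is finitely built by cells of types $U\not\supseteq W$. In particular $a_W$ is nilpotent on it.
\end{lemma}

\begin{proof}
Put $M(U)=C^*((F^{hU})_{hV})$, and let $N(U)$ be the fibre of $M(U)\to\operatorname{holim}_{U'\supsetneq U}M(U')$. Then $M(0)$ has a finite filtration with quotients the $N(U)$, and the fibre of $M(0)\to M(W)$ has one with quotients the $N(U)$ for $U\not\supseteq W$. We show by induction on $d$ that $N(U)$ is finitely built by cells of type $U$.

For $U\ne0$, the module $N(U)$ is obtained from the module $N(0)$ of the $V/U$-space $F^{hU}$ by base change along $C^*(B(V/U))\to C^*(BV)$, so induction applies.

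For $U=0$, let $W\neq0$. By (P3) and (\ref{eq:torus}), the fibre of $M(0)\to M(W)$ vanishes on applying $(-/t^W)[a_W^{-1}]$. So do the $N(U)$ with $0\ne U\not\supseteq W$, by the previous paragraph, and therefore so does $N(0)$. The sets $\{t^W=0,\ a_W\ne0\}$ cover $\operatorname{Spec}Q\setminus\{\fm\}$. Thus the finitely generated $Q$-module $\pi_*N(0)$ is finite dimensional. It follows that $N(0)$ is finitely built by residue fields \cite[Section 3]{DGI}, and these are the cells of type $0$.
\end{proof}

\subsection{Elliptic spaces.}
\begin{defn}
A finite connected pro-$p$ space $Y$ is \emph{elliptic} if $\pi_1Y$ is virtually abelian, the universal cover $\Yt$ is finite, and $H_*(\Omega\Yt)$ has polynomial growth. A \emph{lattice} for $Y$ is a finitely generated subgroup of an open subgroup $\Z_p^r\subseteq\pi_1Y$ which acts trivially on $H_*(\Omega\Yt)$.
\end{defn}

For elliptic $Y$ we have $H^*(Y)=H^*(|Y|)$, by (P1) and because $\Z_p^r$ has the same discrete and continuous mod $p$ cohomology.

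The Hopf algebra $H_*(\Omega\Yt)$ has finite depth \cite{FHLT}. By \cite[Theorems B and C]{FHT} it is therefore a finite free module over a finitely generated central sub Hopf algebra. Replacing the latter by its image under a high power of Frobenius, we may take it to be polynomial on generators of even degree. In particular $\pi_1Y$ acts on $H_*(\Omega\Yt)$ through a finite $p$-group.

\begin{lemma}\label{lem:P}
Let $Y'\to|Y|$ be the cover corresponding to a lattice $\Gamma'$ for an elliptic space, and let $E'=C_*(\Omega Y')$. There is an algebra map $P=k[\chi_1,\dots,\chi_c]\to E'$, with central image in homotopy, such that $E'$ finitely builds $E'\otimes_PE'$ as a bimodule.
\end{lemma}

\begin{proof}
We have $H:=\pi_*E'=k[\Gamma']\otimes H_*(\Omega\Yt)$. Let the $\chi_i$ be the $q$th powers of the polynomial generators above and of the elements $g-1$, where $g$ runs over a basis of $\Gamma'$ and $q$ is a large power of $p$. By Lemma \ref{lem:power} they lift to the $E_2$-algebra of Hochschild cochains of $E'$, which gives the map $P\to E'$. The algebra $P$ is a central sub-bialgebra of $H$, over which $H$ is flat. The module $E'\otimes_Pk$ has finite dimensional homology with unipotent $\Gamma'$-action, so $k$ finitely builds it. It generates the localizing subcategory of modules on whose homotopy the $\chi_i$ are locally nilpotent. Hence all such modules lie in the localizing subcategory generated by $k$.

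Bimodules are objects of $\Loc(Y'\times Y')$, and the diagonal bimodule is $\Delta_!k$. Put $L=E'\otimes_PE'$. As $\Delta^*$ is conservative and preserves colimits, $L$ is the realization of a bar resolution with terms
\[(\Delta_!\Delta^*)^{n+1}L\simeq\Delta_!\bigl(\Delta^*L\otimes(\Delta^*\Delta_!k)^{\otimes n}\bigr).\]
The homotopy of $\Delta^*L$ is $H\otimes_PH$ and that of $\Delta^*\Delta_!k$ is $H$, both with the adjoint action. The central sub-bialgebra $P$ acts trivially on both. So $L$ lies in the localizing subcategory generated by $\Delta_!k$.

Now $L$ is small because $P$ is polynomial. Also $k$ is small in $\Loc(Y')$, because $Y'$ fibres over a torus with finite simply connected fibre; hence $\Delta_!k$ is small. A small object built by a small object is finitely built by it.
\end{proof}

\subsection{Growth.}
\begin{prop}\label{prop:growth}
Let $F$ be a finite connected pro-$p$ $W$-space with $\pi_1F$ finite and $H_*(\Omega F)$ of polynomial growth. Then every component $Y$ of $F^{hW}$ with virtually abelian fundamental group is elliptic.
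\end{prop}

\begin{proof}
Fix $x\in Y$. Let $\cF_s\subseteq H^*(\Omega Y)=\pi_*(k\otimes_{C^*Y}k)$ be the span of the images of $\pi_*(k\otimes_{C^*Y}N)$, over all maps $N\to k$ from modules of level at most $s$. Then $\cF_s\cF_{s'}\subseteq\cF_{s+s'}$. By the ghost lemma, $\cF_s$ is the image of the part of the bar construction with fewer than $s$ bars.

\emph{Step 1: $\dim\cF_s$ grows polynomially.} Let $\Lambda=C^*(BW)$. The point $x$ augments $C^*(F_{hW})$ over $\Lambda$. Let $B_s$ be the part of its bar construction over $\Lambda$ with fewer than $s$ bars. By (P3), and since $Y$ is a pointed retract of $F^{hW}$, the image of
\[\pi_*B_s\lra H^*((\Omega F)_{hW})\lra H^*(BW)\otimes H^*(\Omega Y)\]
contains $H^*(BW)\otimes\cF_s$ after inverting $a_W$. If $e$ is the top codegree of $H^*(F)$, then $B_s=b_s^{hW}$ for a complex $b_s$ with cohomology in codegrees at most $se$. The first map therefore factors through the $W$-cohomology of the corresponding truncation of $C^*(\Omega F)$. Comparing ranks gives $\dim\cF_s\le\dim H^{\le se}(\Omega F)$.

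Polynomial growth of $\cF_s$ passes to a finite cover $Y_1$. Indeed $C^*(Y_1)$ has finite level over $C^*(Y)$, and $k\otimes_{C^*Y_1}N$ is a natural retract of $k\otimes_{C^*Y}N$. So we may assume $\pi_1Y=\Z_p^r$.

\emph{Step 2: $\Yt$ is finite.} Since $Y$ is finite, the chains $C$ of $\Yt$ form a perfect complex over $k[[\Z_p^r]]$. Let $\fn$ be the maximal ideal of this ring, and suppose that $n$ is least with $H_n(C)$ infinite. By the Artin--Rees lemma, the image of $H_n(C)\to H_n(C/\fn^j)$ has dimension at least $j-O(1)$. Dually, there is a $C^*(Y)$-module $N_j$ of level $j$ with a map $N_j\to C^*(\Yt)$ whose image in codegree $n$ has dimension at least $j-O(1)$.

The map $N_j\to k$ extends over the cone on any class of codegree $n$. That cone has level $j+1$, and its new cell gives an element of $\cF_{j+1}$ whose restriction to $\Omega\Yt$ is the cohomology suspension of the class. The suspension $H^n(\Yt)\to H^{n-1}(\Omega\Yt)$ has finite kernel, by the Serre spectral sequence and the minimality of $n$. So the image of $\cF_{j+1}$ in $H^*(\Omega\Yt)$ contains $j-O(1)$ independent primitives. Their square-free products are independent, whence $\dim\cF_{j(j+1)}\ge2^{j-O(1)}$. This contradicts Step 1.

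\emph{Step 3: $H_*(\Omega\Yt)$ grows polynomially.} Let $Y'\to|Y|$ be the cover with group $\Z^r\subseteq\Z_p^r$. Then $C^*(Y')\simeq C^*(Y)$. Put $E'=C_*(\Omega Y')$.

For a large power $q$ of $p$, the inclusion $k[q\Z^r]\to\pi_0E'$ lifts to an algebra map to $E'$. Indeed, the obstructions lie in the finitely many groups $H^{j+2}(q\Z^r;\pi_jE')$ with $1\le j\le r-2$. For large $q$ the coefficients are trivial, so each obstruction dies on replacing $q$ by $pq$. We may also suppose that $q\Z^r$ acts trivially on $H^*(\Yt)$. By the Eilenberg--Moore filtration, $(g-1)^{j+1}$ then kills $H_j(\Omega\Yt)$ for all $g\in q\Z^r$.

The local system $L=E'\otimes_{k[q\Z^r]}k$ has homology $H_*(\Omega\Yt)\otimes k[\Z^r/q\Z^r]$, with $q\Z^r$ acting through the first factor. So $\tau_{\le n}L$ is built from constant systems in $O(n^2)$ steps. The cochains with coefficients in its dual form a module of level $O(n^2)$. Evaluation at the generator of $L$ maps this module to $k$, and the resulting subspace of $\cF_{O(n^2)}$ maps onto $H^{\le n}(\Omega\Yt)$. Step 1 completes the proof.
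\end{proof}

\section{A valuative criterion}\label{sec:val}

This section is purely algebraic. Let $\cA$ be an $E_2$-algebra over $k$ with an action of $V\neq0$, such that $\pi_*\cA$ is a finitely generated algebra. Put $\cH=\cA^{hV}$, and choose elements $\sigma_1,\dots,\sigma_l\in\pi_*\cH$ of even degree. The polynomial ring $S=Q[\sigma_1,\dots,\sigma_l]$ acts on the left of $\cH$ through $C^*(BV)\otimes k[\sigma]$.

Each $t_i$ gives two $S$-linear endomorphisms of $\cH$, one from $S$ and one from $C^*(BV)$. They commute and agree on homotopy. By the ghost lemma they have the same $q$th power for a large power $q$ of $p$, so they are interchangeable in statements about nilpotence.

To use ungraded $S$-modules $N$, we adjoin a unit $\beta$ of degree $2$, which makes $N[\beta^{\pm1}]$ a graded $S$-module. We write
\[T(N)=(\pi_0\oplus\pi_1)\bigl(N[\beta^{\pm1}]\otimes_S\cH\bigr),\]
and move elements of even degree to degree zero using $\beta$.

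\subsection{Almost finite modules.}
A \emph{test ring} is a valuation ring $\cO$ of rank one, with algebraically closed fraction field, together with a ring map $S\to\cO$ for which $\fm\cO=\varpi\cO$ is a non-zero proper ideal. Put $O=\cO[\beta^{\pm1}]$.

A module over a valuation ring has \emph{finite width} if there is a bound on the number of generators needed by its finitely generated submodules. This property passes to submodules, quotients and extensions, and finitely generated modules have it.

\begin{defn}
An $O$-module spectrum $D$ is \emph{almost finite} if there is an $N$ such that $\varpi^N\pi_i(D/\varpi^M)$ has finite width for all $M$ and $i$.
\end{defn}

The almost finite objects form a thick subcategory, the exponents $N$ adding in a cofibre sequence.

\begin{thm}\label{thm:val}
If $O\otimes_S\cH$ is almost finite for every test ring, then $\pi_*\cA$ is finite over a subalgebra generated by finitely many elements of even degree in the image of $\pi_*\cH$.
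\end{thm}

We first record a fact about Bockstein spectral sequences.

\begin{lemma}\label{lem:bock}
Let $\varpi$ be a non-zero element of a domain $C$. Let $h$ be a functor on $C$-modules killed by a power of $\varpi$, taking short exact sequences to natural long exact sequences. If $\varpi^\mu$ induces zero on $h(C/\varpi^{\mu+1})$, then it induces zero on $h(C/\varpi^n)$ for all $n$.
\end{lemma}

\begin{proof}
Put $h(i,j)=h(\varpi^iC/\varpi^jC)$. We must show that $h(i,j+\mu)\to h(i-\mu,j)$ is zero for $i<j$. The case $j=i+1$ is the hypothesis. Assume the claim for $(i,j)$, and let $x\in h(i-\mu,j+1)$ come from $h(i,j+1+\mu)$. By induction $x$ dies in $h(i-\mu,j)$, so it comes from some $y\in h(j,j+1)$. The boundary of $y$ in $h(j+1,j+1+\mu)$ equals that of $x$, which is zero. So $y$ lifts to $h(j,j+1+\mu)$. By hypothesis $y$ dies in $h(j-\mu,j+1)$, and hence $x=0$.
\end{proof}

\subsection{Operators of finite order.}
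We begin the proof of Theorem \ref{thm:val}. Choose $V$-invariant elements $z_1,\dots,z_m\in\pi_*\cA$ of even degree over which $\pi_*\cA$ is finite. Let
\[\cH_n=C^*\bigl((S^{2n-1})^d/V;\cA\bigr)=\cH/(t_1^n,\dots,t_d^n).\]
These form a tower of $E_2$-algebras with limit $\cH$. By Lemma \ref{lem:power}, for each $n$ the elements $z_i^q$ lift to $\pi_*\cH_n$ when $q$ is a large power of $p$. Any two lifts agree after increasing $q$. Right multiplication by the lifts makes $\cH_n$ a module over $S[z^q]$. It has finitely generated homotopy, so it is small.

The fibre of $\cH\to\cH_n$ has a finite filtration with quotients suspensions of $\cH$. On these quotients the maps of the tower are non-empty products of the $t_i$. Hence, if $N$ is killed by $\fm^j$, then $T(N)$ is the image of $\pi_*(N\otimes_S\cH_{n'})\to\pi_*(N\otimes_S\cH_n)$, for suitable $n'\ge n$ depending only on $j$. (We omit $\beta$ from the notation.) This has two consequences.
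\begin{enumerate}
\item[(a)] For large $q$, depending only on $j$, the $z_i^q$ act on $T(N)$, naturally in $N$ and compatibly with connecting maps. If $N$ is finitely generated over a finitely generated $S$-algebra $C$, then $T(N)$ is a Noetherian $C[z^q]$-module.
\item[(b)] The towers $\{T(S/\fm^j)\}$ and $\{\bigoplus_i\pi_i\cH_n\}$ are pro-isomorphic. Here we also use that the $t_i$ are nilpotent on each $\cH_n$.
\end{enumerate}
It suffices to show that these towers are Mittag-Leffler. For then the image of some $\pi_*\cH_n$ in $\pi_*\cA$ equals the image of $\pi_*\cH$, and this image contains the $z_i^q$.

\subsection{Spreading out.}
Let $\cV$ be a valuation ring of the fraction field of $S$ which contains $S$, with $\fm\cV=\varpi\cV\ne\cV$ and $\varpi$ one of the $t_i$. A \emph{chart} is a ring $S[J/b]$, where $J$ is an ideal containing a power of $\fm$ and $0\neq b\in J$.

\begin{lemma}\label{lem:spread}
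There are a chart $C\subseteq\cV$ with $\fm C=\varpi C$, an integer $\mu$, and one-variable polynomials $g_1,\dots,g_m$ over $C$, each having a coefficient equal to $1$, with the following property. For every $C$-algebra $C'$ and every $i$, the operator $\varpi^\mu g_i(z_i^q)$ kills $T(C'/\varpi^{\mu+1})$.
\end{lemma}

\begin{proof}
Put $\fp=S\cap\bigcap_n\varpi^n\cV$ and $C_\infty=\cV\cap S_\fp$. Any finite subset of $C_\infty$ lies in a chart contained in $C_\infty$. To see this, write its elements as $a_j/b$ with $b\notin\fp$, and take $J=(b,a_j)+\fm^n$ for large $n$. The quotient $\cO_0=C_\infty/\fp S_\fp$ is a $\varpi$-adically separated valuation ring, and $C_\infty/\varpi^M=\cO_0/\varpi^M$ for all $M$.

Localizing $\cO_0$ at $\sqrt{\varpi}$ and extending to the algebraic closure gives a test ring. The extension is faithfully flat and preserves numbers of generators. The localization has width one over $\cO_0$, and the kernel of any module's map to its localization is killed by $\varpi$. So the hypothesis gives an $N$ such that $\varpi^NT(\cO_0/\varpi^M)$ has finite width over $\cO_0$ for all $M$.

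Let $\cD_n=\End_{S[z^q]}(\cH_n)$. By taking a finite free resolution of $\pi_*\cH_n$, we see that as an $S$-module $\cD_n$ is a retract of an object built from finite sums of suspensions of $\cH$ in at most $\ell=2^d(d+l+m+1)$ steps. This number does not depend on $n$ or $q$. Put $\mu=\ell N$, and take $n$ so large that $T(N')$ embeds in $\pi_*(N'\otimes_S\cH_n)$ for all $N'$ killed by $\fm^{\mu+1}$. Then
\[\varpi^\mu\,\pi_0\bigl(\cO_0/\varpi^{\mu+1}\otimes_S\cD_n\bigr)\]
has finite width. Consequently one of the elements $\varpi^\mu z_i^{qj}\cdot\mathrm{id}$, $j\ge0$, is a linear combination of the others. This is a relation $\varpi^\mu g_i(z_i^q)\cdot\mathrm{id}=0$.

Homotopy groups commute with filtered colimits, so these relations already hold over a chart $C\subseteq C_\infty$ containing the $t_j/\varpi$. They say that $\varpi^\mu g_i(z_i^q)$ is null on $C/\varpi^{\mu+1}\otimes_S\cH_n$, and this persists under base change to $C'$.
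\end{proof}

The space of such valuation rings $\cV$ is quasi-compact \cite[VI.17]{ZS}. So finitely many of the charts from Lemma \ref{lem:spread}, say $S[J_1/b_1],\dots,S[J_h/b_h]$, have the property that every $\cV$ contains one of them. Put $I=\fm J_1\cdots J_h$. On the blow-up of $I$ every $J_i$ is locally principal, and the local ring at any point of the exceptional divisor is dominated by some $\cV$. That local ring therefore contains one of our charts.

\subsection{The $I$-adic spectral sequence.}
Let $\cR=\bigoplus_{j\in\Z}I^j$ be the extended Rees algebra, with parameter $\tau$ of weight $-1$, and put $G=\cR/\tau$. The filtration $I^j\otimes_S\cH$ gives a spectral sequence with
\[E_1=T(G),\qquad E_r=\tau^{r-1}T(\cR/\tau^r).\]
It lies in weights $j\ge0$, and $d_r$ raises weight by $r$. By (a), $E_r$ is a Noetherian $G[z^q]$-module and $d_r$ is $G[z^q]$-linear, for a $q$ depending on $r$.

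Let $\fq$ be a prime of $G$ not containing the irrelevant ideal $G_+$. The corresponding point of the blow-up has an affine neighbourhood $\operatorname{Spec}C'$, where $C'$ contains one of our charts and $IC'=sC'$ is principal. Over this neighbourhood $E_r$ is, in each weight, $s^{r-1}T(C'/s^r)$. We have $\varpi\mid s\mid\varpi^u$ for some $u$. So for $r\ge u+\mu$, multiplication by $s^{r-1}$ on $C'/s^r$ factors through multiplication by $\varpi^\mu$ on $C'/\varpi^{u+\mu}$. Apply Lemma \ref{lem:bock} to $h=T(-)[g_i(z_i^q)^{-1}]$; this makes sense because $p$-power powers of $g_i(z_i^q)$ are polynomials in arbitrarily high $p$-power powers of $z_i$. We find that each $g_i(z_i^q)$ is nilpotent on $(E_r)_\fq$ for large $r$. As $g_i$ is non-zero modulo $\fq$, we conclude that
\begin{equation}\label{eq:length}
\text{for large $r$, the $\fq$-power torsion of $(E_r)_\fq$ has finite length over $G_\fq$.}
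\end{equation}

Let $Z_r\subseteq\operatorname{Spec}G$ be the closure of the union of the supports of the images of the $d_{r'}$ with $r'\geq r$. These closed sets decrease, so they equal a fixed $Z$ for $r\ge r_1$. Let $E_r'$ be the submodule of $E_r$ supported on $Z$. For $r\ge r_1$ we have
\[E'_{r+1}=(\ker d_r\cap E_r')/\operatorname{im}d_r.\]
Suppose that $Z$ has a generic point $\fq\not\supseteq G_+$. The length of $(E_r')_\fq$ is eventually finite by (\ref{eq:length}), and it drops whenever $(d_r)_\fq\ne0$. So $(d_r)_\fq=0$ for $r\ge r_2$, say. For such $r$ the kernel $E''_r$ of $E_r\to(E_r)_\fq$ contains $\operatorname{im}d_r$, and $E''_{r+1}$ is a subquotient of $E''_r$. Since $E''_{r_2}$ is finitely generated over $G[z^q]$, it is killed by one element of $G\setminus\fq$. This element kills the images of all later differentials, contradicting $\fq\in Z$.

Thus $E'_{r_1}$ is killed by a power of $G_+$. Being finitely generated over $G[z^q]$, it lies in boundedly many weights. The image of $d_r$ is a subquotient of it lying in weights at least $r$. So there is an $r$ with $d_{r'}=0$ for all $r'\ge r$.

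Finally, take $x\in T(S/I^j)$. Its boundary in $T(I^j/I^{j+1})$ is hit by a differential, and so it is the boundary of an element of $T(I^{j-r}/I^j)$. Hence the image of $x$ in $T(S/I^{j-r})$ lifts to $T(S/I^{j+1})$. This shows that $\{T(S/I^j)\}$ is Mittag-Leffler. The $I$-adic and $\fm$-adic topologies agree, so Theorem \ref{thm:val} follows from (b). \qed

\section{Almost finiteness at a fixed point}\label{sec:key}

Let $0\ne W\subseteq V$. Let $F$ be a finite pro-$p$ $W$-space and $x$ a point of $F^{hW}$, with component $Y$. Assume that $Y$ and the component of $F$ through $x$ are elliptic. Write $\pi=\pi_1(F,x)$, and let $\Ft$ be the universal cover at $x$. The components of $\Ft^{hW}$ lying over $Y$ correspond to the cosets of the image of $\pi_1Y$ in $\pi^W$. Each is the cover $Y_0$ of $Y$ with group $\hat K=\ker(\pi_1Y\to\pi)$. By (P3) it follows that
\begin{equation}\label{eq:index}
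\text{the image of $\pi_1Y$ has finite index in $\pi^W$.}
\end{equation}

Let $\Gamma\subseteq\pi$ be a $W$-invariant lattice. A lattice $\Gamma'$ for $Y$ is \emph{adapted} to $\Gamma$ if it maps onto a subgroup of finite index in $\Gamma^W$, and the kernel $K$ of $\Gamma'\to\Gamma$ is dense in an open subgroup of $\hat K$. Fix such a $\Gamma'$. Let $F'\to|F|$ and $Y'\to|Y|$ be the corresponding covers, and let $\Phi$ be the fibre of the $W$-map $Y'\to F'$ over $x$. Put
\[\Lambda=C^*(BW),\qquad E=C_*(\Omega F'),\qquad E'=C_*(\Omega Y'),\qquad\cE=E^{hW}.\]
Since $W$ acts trivially on $Y'$, we have algebra maps $P\to E'\to\cE$, with $P$ as in Lemma \ref{lem:P}.

\subsection{The fibre.}
\begin{lemma}\label{lem:fibre}
In $\Loc(BW)$, the object $C_*(\Phi)$ is finitely built by $k$ and by objects on which $a_W$ is nilpotent.
\end{lemma}

\begin{proof}
We have $\pi_0\Phi=\Gamma/\operatorname{im}\Gamma'$. The components not fixed by $W$ contribute a sum of objects induced from proper subgroups, on which $a_W$ is zero. If the coset of $\gamma$ is fixed, then $(w-1)^2\gamma=0$ for all $w\in W$. Since $\Gamma$ is torsion free, this forces $\gamma\in\Gamma^W$. So there are finitely many fixed components. Each is the fibre $\Phi_\gamma$ of $Y_K\to|\Ft|$ over a homotopy fixed point $\gamma x$, where $Y_K$ is the cover of $|Y|$ with group $K$.

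Let $Y_1\to Y_0$ be the finite cover corresponding to the closure $\overline K\cong\Z_p^s$ of $K$. The exterior algebra $H^*(BK)$ is finite and free over $H^*(B\overline K)$. Therefore $C^*(Y_K)\simeq C^*(BK)\otimes_{C^*(B\overline K)}C^*(Y_1)$ is small over $C^*(Y_1)$, and hence over $C^*(Y_0)$. Now $C^*(BW\times Y_0)$ is a retract of $C^*(BW\times\Ft^{hW})$. By Lemma \ref{lem:cells}, $C^*(BW\times Y_K)$ is thus finitely built by $C^*(\Ft_{hW})$ and by modules on which $a_W$ is nilpotent. Tensoring over $C^*(\Ft_{hW})$ with $\Lambda$ at the point $\gamma x$ gives $C^*(\Phi_\gamma)^{hW}$. Apply $k\otimes_\Lambda-$ and dualize.
\end{proof}

\subsection{Specializing the parameters.}
Let $Q$ act on $\cE$ through $\Lambda$, and let $P$ act on the right.

\begin{prop}\label{prop:key}
Let $Q\otimes P\to\cO$ be a map to a valuation ring of rank one, such that $\fm\cO=\varpi\cO$ is proper and $a_W$ has non-zero image. Then $D=O\otimes_{Q\otimes P}\cE$ is almost finite.
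\end{prop}

\begin{proof}
Put $\cB=O\otimes\cE$. Let $L=O\otimes_Q\Lambda$; this is the Koszul $O\otimes\Lambda$-module on the differences between the $t_i$ and their images in $O$. We have
\[D=L\otimes_{O\otimes\Lambda}(\cE\otimes_PO),\qquad\text{and we put}\qquad\cN=L\otimes_{O\otimes\Lambda}(O\otimes_P\cE).\]
These are small left and right $\cB$-modules. By the self-duality of Koszul complexes, they are dual up to suspension.

Suppose first that $\varpi^{M-1}\pi_*(\cN/\varpi^M)=0$ for some $M$. By Lemma \ref{lem:bock}, $\varpi^{M-1}$ kills $\pi_*(\cN/\varpi^n)$ for all $n$. The modules $\cN/\varpi^n$ have bounded level, so a fixed power of $\varpi$ is null on all of them. By duality it is null on all $D/\varpi^n$, and we are done. So we assume that
\begin{equation}\label{eq:long}
\varpi^{M-1}\pi_*(\cN/\varpi^M)\ne0\quad\text{for all }M.
\end{equation}

Let $\mathcal T$ be the class of right $\cB$-modules $U$ for which there is an $N$ such that, for every $M$, the endomorphism $\varpi^N$ of $U/\varpi^M$ factors through a small module. It is thick, since the factorization says that $\varpi^N$ vanishes in the Verdier quotient by small modules. We claim that $\mathcal T$ contains
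\[D\otimes_O\cN=(L\otimes_OL)\otimes_{O\otimes\Lambda\otimes\Lambda}(\cE\otimes_PO\otimes_P\cE).\]

As an $O\otimes P\otimes P$-module, $O$ is finitely built by $O\otimes P$. With Lemma \ref{lem:P}, this shows that the second factor is finitely built by $O\otimes(\cE\otimes_{E'}\cE)$.

On the first factor the elements $t_i\otimes1-1\otimes t_i$ are nilpotent. The Koszul $\Lambda\otimes\Lambda$-module on these elements is the $W\times W$-equivariant cochain complex of a torus on which every isotropy group is the diagonal. It is therefore finitely built by $\Lambda$. Hence $L\otimes_OL$ is finitely built by $L\otimes_{O\otimes\Lambda}L$, and so by $L$.

It follows that $D\otimes_O\cN$ is finitely built by $L\otimes_\Lambda(\cE\otimes_{\Lambda\otimes E'}\cE)$. The natural map
\[\cE\otimes_{\Lambda\otimes E'}\cE\lra(E\otimes_{E'}E)^{hW}\simeq(C_*(\Phi)\otimes E)^{hW}\]
is right $\cE$-linear; the last equivalence comes from the shearing map $(u,v)\mapsto(u\,\Omega Y',uv)$. The map becomes an equivalence on applying $k\otimes_\Lambda-$, by (\ref{eq:EM}). Since the $t_i$ are nilpotent on $L/\varpi^M$, it also becomes one on applying $L/\varpi^M\otimes_\Lambda-$. By Lemma \ref{lem:fibre}, it remains to show that $L\otimes_\Lambda(U\otimes E)^{hW}$ is in $\mathcal T$ when $U=k$ and when $a_W$ is nilpotent on $U$. In the first case the module is small. In the second $\varpi$ is nilpotent on it, because the image of $a_W$ in $\cO$ divides a power of $\varpi$. This proves the claim.

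Let $N$ be the resulting exponent, and fix $M$. Write $D$ as a filtered colimit of small $O$-modules $D_\alpha$. For some $\alpha$, the endomorphism $\varpi^N$ of $D\otimes_O\cN/\varpi^M$ factors through $D_\alpha\otimes_O\cN/\varpi^M$. Let $u$ be any homogeneous element in the image of
\[\pi_*(D/\varpi^M)\lra H=\pi_*\bigl((D/D_\alpha)/\varpi^M\bigr).\]
The K\"unneth map over a valuation ring is injective. So $\varpi^Nu\otimes y=0$ in $H\otimes_O\pi_*(\cN/\varpi^M)$ for every $y$. By (\ref{eq:long}) we may choose $y$ with $\varpi^{M-1}y\ne0$.

This equation already holds with $\pi_*(\cN/\varpi^M)$ replaced by a finitely presented $O/\varpi^M$-module, which is a sum of cyclic modules. In one summand $O/b$, the coordinate $c$ of $y$ has $\varpi^{M-1}c\ne0$. Then $c\mid\varpi$ and $\varpi^{M-1}\mid b$. From $c\varpi^Nu\in bH$ and $\varpi^MH=0$ we get $\varpi^{N+2}u=0$. Hence $\varpi^{N+2}\pi_*(D/\varpi^M)$ lies in the image of the finitely generated module $\pi_*(D_\alpha/\varpi^M)$, and has finite width.
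\end{proof}

\section{From gci to hhci}\label{sec:proof}

\subsection{Elementary abelian groups.}
Let $F$ be a finite pro-$p$ $V$-space such that every component of every $F^{hW}$, including $F$ itself, is elliptic. A \emph{lattice system} $\Gamma$ is a choice of lattice $\Gamma_x\subseteq\pi_1(F,x)$ for each $x\in|F|$, invariant under paths in $|F|_{hV}$. Let $A^\Gamma_x$ be the chains on the loops at $x$ whose class lies in $\Gamma_x$. This is a local system of algebras on $|F|_{hV}$. Put
\[\cA=C^*(|F|;A^\Gamma),\qquad\cH=\cA^{hV}=C^*(|F|_{hV};A^\Gamma).\]

For a connected space $Z$, the algebra $C^*(Z;C_*(\Omega_xZ))$ is the endomorphism algebra of the identity functor of $\Loc(Z)$. Apply this to the fibres of the map from $|F|$ to the classifying space of its fundamental groupoid modulo $\Gamma$, and take the limit. We see that $\cA$ is an $E_2$-algebra with $V$-action. We also see that for $x\in F^{hW}$ the restriction $\cH\to\cE_x=(A_x^\Gamma)^{hW}$ has central image in homotopy.

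\begin{thm}\label{thm:V}
There are finitely many elements of even degree in $\pi_*\cH$ such that every $\pi_*A_x^\Gamma$ is finite over the algebra generated by their images.
\end{thm}

\begin{proof}
The algebra $\pi_*A_x^\Gamma=k[\Gamma_x]\otimes H_*(\Omega\Ft)$ is finite over a finitely generated central subalgebra, and $\pi_1(F,x)$ acts on it through a finite $p$-group. It is thus finite over a finitely generated algebra of central invariants. Filtering it by powers of the augmentation ideal of that $p$-group shows that $H^*(|F|;\pi_*A^\Gamma)$ has finitely many columns, and is finite over these invariants. By Lemma \ref{lem:power}, $\pi_*\cA$ is a finitely generated algebra over which each $\pi_*A^\Gamma_x$ is finite. This is the case $V=0$. We now argue by induction on $d$, using Theorem \ref{thm:val}.

\emph{Step 1: passing from cochains to coefficients.} Write $Z=|F|_{hV}$, and for a $C^*(Z)$-module $M$ put
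\[\Psi(M)=\operatorname*{holim}_nM\otimes_{C^*(Z)}C^*(Z;\tau_{\le n}A^\Gamma).\]
This is an exact functor to left $\cH$-modules. Each $\tau_{\le n}A^\Gamma$ is finitely built by constant systems. Hence $\Psi(C^*(Z'))=C^*(Z';A^\Gamma)$ for any $Z'\to Z$ of finite type. In particular $\Psi$ takes cells to the modules $\cE_x$.

\emph{Step 2: the elements $\sigma$.} Let $W\ne0$. The $V/W$-space $F^{hW}$ has a lattice system $\Gamma'$ adapted to $\Gamma$, constructed as follows. For each component of $(F^{hW})_{hV}$ choose a component $Y$ of $F^{hW}$ in it. Choose an open subgroup $\Z_p^r\subseteq\pi_1Y$ which acts trivially on $H_*(\Omega\Yt)$ and is normal in the fundamental group of the Borel construction. By (\ref{eq:index}), it has finitely many elements whose images generate a subgroup of finite index in $\Gamma^W$. Adjoin topological generators of $\Z_p^r\cap\hat K$, and let $\Gamma'$ be generated by the finitely many conjugates of all these elements.

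By induction, the theorem provides elements $\xi_j\in H^*(|F^{hW}|_{hV/W};A^{\Gamma'})$. Inflate them to $V$ and map them to $H^*(|F^{hW}|_{hV};A^\Gamma)$. By Lemma \ref{lem:cells} and Step 1, for large $N$ the elements $a_W^N\xi_j$ are restrictions of elements of $\pi_*\cH$. Let $\sigma_1,\dots,\sigma_l$ be the elements of $\pi_*\cH$ so obtained, as $W$ runs over all non-zero subgroups.

\emph{Step 3: reduction to a fixed point.} Let $S\to\cO$ be a test ring. Let $W$ be the subgroup cut out by the linear forms that vanish in $\cO$. Then $W\ne0$, and $a_W$ is non-zero in $\cO$. The forms $t^W$ are nilpotent on $O\otimes_S\cH$. By (\ref{eq:torus}), this module is finitely built by $O\otimes_S\Psi(C^*(F_{hW}))$. By Lemma \ref{lem:cells}, it is then finitely built by modules $O\otimes_S\cE_x$ with $x\in F^{hU}$ and $U\subseteq W$. If $U\ne W$, then $a_W$ kills $\pi_*\cE_x$, so $\varpi$ is nilpotent on $O\otimes_S\cE_x$. It remains to treat $\cE=\cE_x$ for $x\in F^{hW}$.

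\emph{Step 4: a fixed point.} Take $P=k[\chi_1,\dots,\chi_c]\to E'\to\cE$ as in Section \ref{sec:key}, so that $\cE$ is an $S\otimes P$-module. In the centre of $\pi_*E'$, each $\chi_i$ satisfies a homogeneous monic equation whose coefficients are polynomials in the images of the $\xi_j$. The elements $\sigma$ are central in $\pi_*\cE$, and they include the images of the $a_W^N\xi_j$. Clearing denominators gives polynomials $f_i\in S[\chi_i]$, with leading coefficient a power of $a_W$, which kill $\pi_*\cE$. By the ghost lemma they are nilpotent on the $S\otimes P$-module $\cE$.

The image of $f_i$ in $\cO[\chi_i]$ is non-zero. It is therefore a product of factors of three kinds: non-zero constants, polynomials $1-\epsilon\chi_i$ with $\epsilon$ in the maximal ideal, and polynomials $\chi_i-c_i$ with $c_i\in\cO$. So $O\otimes_S\cE$ is finitely built by the modules $(O\otimes_S\cE)/(l_1,\dots,l_c)$, where each $l_i$ is a factor of $f_i$.

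If some $l_i$ is of the first kind, then $\varpi$ is nilpotent on this module. If some $l_i$ is of the second kind, the module vanishes modulo every $\varpi^M$, since $\cO$ has rank one. Otherwise the module is $O\otimes_{S\otimes P}\cE$, with $\chi_i\mapsto c_i$. This is finitely built by $O\otimes_{Q\otimes P}\cE$, which is almost finite by Proposition \ref{prop:key}.

Hence $O\otimes_S\cH$ is almost finite, and Theorem \ref{thm:val} applies.
\end{proof}

\subsection{Normalizable spaces.}
Let $\nu:X\to B$ be a normalization, and let $V\subseteq SU(n)$ be the group of diagonal matrices of order dividing $p$. Pulling back to $BV$ makes the fibre $F$ into a $V$-space. Then $F^{hW}$ is the fibre of $\Map(BW,X)\to\Map(BW,B)$ over the inclusion.

\begin{prop}\label{prop:rel}
Suppose that $X$ is gci, and that all components of all the $F^{hW}$ have virtually abelian fundamental group. Then $H_*(\Omega F)$ is finite over the image of $HH^*(X|B)$, and $X$ is hhci with respect to $\nu$.
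\end{prop}

\begin{proof}
The group $\pi_1F=\pi_1X$ is finite. The fibration $\Omega SU(n)\phat\to\Omega F\to\Omega X$ shows that $H_*(\Omega F)$ has polynomial growth. By Proposition \ref{prop:growth}, all components of all the $F^{hW}$ are elliptic. Apply Theorem \ref{thm:V} with the trivial lattice system. It shows that $H_*(\Omega F)$ is finite over finitely many elements of even degree in the image of $H^*(F_{hV};A)$.

Now $H^*(BV)$ is a finite free $H^*(B)$-module. By the Leray--Hirsch theorem,
\[H^*(F_{hV};A)=H^*(BV)\otimes_{H^*(B)}H^*(X;A).\]
So $H^*(F_{hV};A)$ and $HH^*(X|B)=H^*(X;A)$ have the same image in $H_*(\Omega F)$. Since $H_0(\Omega F)$ is finite dimensional, we may discard the chosen elements whose degree is not positive. Lemma \ref{lem:koszul}, applied to $R$ as a module over $R^e=C^*(X\times_BX)$, finishes the proof.
\end{proof}

The groups in Proposition \ref{prop:rel} are central extensions of subgroups of the groups $\pi_1(C_\varphi)$. Such an extension of an abelian group need not be virtually abelian, so we may have to change the normalization.

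\begin{lemma}\label{lem:adams}
If $X$ is normalizable and all the groups $\pi_1(C_\varphi)$ are virtually abelian, then some normalization has the property that all components of all the $F^{hW}$ have virtually abelian fundamental group. If all the $\pi_1(C_\varphi)$ are finite, then every normalization has this property.
\end{lemma}

\begin{proof}
For $\rho:W\to SU(n)$ we have $\Map(BW,B)_\rho\simeq BL\phat$, where $L=S(\prod_\lambda U(n_\lambda))$ is the centralizer of $\rho$ \cite{La}. Thus a component $Y$ of $F^{hW}$ is a component of the fibre of a map $C_\varphi\to BL\phat$, with $\varphi$ a monomorphism. If $\pi_1(C_\varphi)$ is finite, then $\pi_1Y$ is abelian-by-finite. This proves the second statement.

In general, let $\psi^{1-p}$ be the unstable Adams operation on $B$, which restricts to the $(1-p)$th power map on the maximal torus \cite{JMO}. Consider
\[\theta=\mathrm{id}^{\oplus(p-1)}\oplus\psi^{1-p}:B\lra BSU(pn)\phat.\]
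It is finite in cohomology, so $\theta\nu$ is again a normalization. It carries $\rho$ to $\rho^{\oplus p}$, whose centralizer is $L'=S(\prod_\lambda U(pn_\lambda))$.

The induced map $BL\phat\to(BL')\phat$ is zero on $\pi_2$. Indeed, the maximal torus surjects on $\pi_1L$, and it maps to $L'$ by $u\mapsto(u,\dots,u,u^{1-p})$. The determinants of the blocks detect $\pi_1L'$, and on this image each is $\det_\lambda(u)^{(p-1)+(1-p)}=1$. Consequently the composite
\[C_\varphi\lra BL\phat\lra(BL')\phat\lra K(\pi_1L'\otimes\Z_p,2)\]
is null. The fibre $Y$ of $C_\varphi\to(BL')\phat$ therefore has $\pi_1Y\cong\pi_1(C_\varphi)\times(\pi_1L'\otimes\Z_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We noted in the introduction that (i) implies (ii), and Proposition \ref{prop:nec} shows that (ii) implies (iii). Lemma \ref{lem:adams} and Proposition \ref{prop:rel} show that (iii) implies (i), and they also give the last sentence of the theorem.

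Assume these conditions, and let $z$ be the elements of $HH^*(X|B)$ found above, which have positive even degree. For each finitely generated $M$ the module $M/z$ is small, so $\Ext_R^*(M,k)$ is finite over $k[z]$ by Lemma \ref{lem:koszul}. The action factors through the image of $k[z]$ in $\Ext_R^*(k,k)=H_*(\Omega X)$. Taking $M=k$, we see that the Krull dimension of this image is the g-codimension $c$. Choose $y_1,\dots,y_c\in k[z]$ mapping to a homogeneous system of parameters. By Lemma \ref{lem:koszul} again, $M/y$ is small for all finitely generated $M$. So the z-codimension is at most $c$, and Proposition \ref{prop:nec} gives equality.

Finally, consider the spectral sequence $H^*(X;H_*(\Omega X))\Rightarrow HH^*(R|k)$. Its $E_2$-term is finite over the permanent cycles coming from $H^*(B)\otimes k[z]$, and it is finite in each bidegree. So $HH^*(R|k)$ has a complete filtration with Noetherian associated graded ring, and is Noetherian.
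\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Finite and compact Lie groups.}
\begin{proof}[Proof of Corollary \ref{cor:groups}]
A faithful representation $G\to SU(n)$ gives a normalization of $X=BG\phat$. The centralizers are the spaces $BC_G(\rho)\phat$, for homomorphisms $\rho:W\to G$ \cite{La}, and these have finite fundamental groups. So Theorem \ref{thm:main} shows that gci, zci and hhci are equivalent, and that they imply the statement about Hochschild cohomology. Conversely, if $H_*(\Omega X)$ is finite over a Noetherian graded commutative ring, then it has polynomial growth. The equivalence of gci and eci is the main theorem of \cite{BGS}.
\end{proof}

In particular, any faithful representation $G\to SU(n)$ may be used to exhibit a gci group as hhci.

\subsection{A gci space which is not zci.}
The following example proves Corollary \ref{cor:counter}.

\begin{example}
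Let the circle $\mathbb T$ act on $S^3$, regarded as the one-point compactification of $\mathbb R\oplus\mathbb C$. The collapse map
\[S^3\times S^3\lra S^3\wedge S^3=S^6\]
is equivariant. Let $M$ be the pullback of the unit tangent bundle of $S^6$, and put $X=(M_{h\mathbb T})\phat$. This simply connected space is obtained from $B\mathbb T\phat$ by fibrations with fibres the completions of $S^3$, $S^3$ and $S^5$. The composite $X\to B\mathbb T\phat\to BSU(2)\phat$ is a normalization. By the Serre spectral sequence $X$ is gci, and so it is eci by \cite{BGS}.

On $C_p$-fixed points the collapse map restricts to a map $S^1\times S^1\to S^2$ of degree one. Thus $M^{C_p}=M^{\mathbb T}$ is the pullback of the unit tangent bundle of $S^2$. It is the circle bundle over the torus with Euler number $2$, and it has the nilpotent fundamental group
\[\langle g,h,c\mid [g,h]=c^2,\ c\text{ central}\rangle.\]
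A fixed point gives a section $B\mathbb T\phat\to X$, and hence a monomorphism $\varphi:BC_p\to X$. The centralizer $C_\varphi$ fibres over $B\mathbb T\phat$ with a section. By the generalized Sullivan conjecture \cite{La}, the fibre is $(M^{C_p})\phat$. So $\pi_1(C_\varphi)$ is the pro-$p$ completion of the group above. In it $[g^q,h^q]=c^{2q^2}\ne1$ for all $q\ge1$, so it is not virtually abelian. By Proposition \ref{prop:nec}, $X$ is not zci, and therefore not hhci for any normalization.
\end{example}

Normalizability entered our argument both in the passage to $V$ and in making the fixed point spaces finite. We have not treated spaces which only have Noetherian cohomology.

\begin{problem}
Suppose that $H^*(X)$ is Noetherian but $X$ is not normalizable. Does condition (iii) of Theorem \ref{thm:main} still imply that $H_*(\Omega X)$ is finite over $HH^*(C^*(X)|k)$?
\end{problem}

\begin{thebibliography}{99}
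\bibitem{Ar} K.~Ardakov, \emph{The centre of completed group algebras of pro-$p$ groups}, Doc. Math. 9 (2004), 599--606.
\bibitem{BGS} D.~J.~Benson, J.~P.~C.~Greenlees and S.~Shamir, \emph{Complete intersections and mod $p$ cochains}, Algebr. Geom. Topol. 13 (2013), 61--114; arXiv:1104.4244.
\bibitem{CT} P.~Cascini and H.~Tanaka, \emph{Relative semi-ampleness in positive characteristic}, Proc. London Math. Soc. 121 (2020), 617--655.
\bibitem{DG} F.-X.~Dehon and G.~Gaudens, \emph{Espaces profinis et probl\`emes de r\'ealisabilit\'e}, Algebr. Geom. Topol. 3 (2003), 399--433.
\bibitem{Dw} W.~G.~Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974), 255--265.
\bibitem{DGI} W.~G.~Dwyer, J.~P.~C.~Greenlees and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. 200 (2006), 357--402.
\bibitem{DW} W.~G.~Dwyer and C.~W.~Wilkerson, \emph{Smith theory and the functor $T$}, Comment. Math. Helv. 66 (1991), 1--17.
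\bibitem{FHLT} Y.~F\'elix, S.~Halperin, J.-M.~Lemaire and J.-C.~Thomas, \emph{Mod $p$ loop space homology}, Invent. Math. 95 (1989), 247--262.
\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Elliptic Hopf algebras}, J. London Math. Soc. 43 (1991), 545--555.
\bibitem{Gr} J.~P.~C.~Greenlees, \emph{The singularity category and duality for complete intersection groups}, arXiv:2504.03050.
\bibitem{GHS} J.~P.~C.~Greenlees, K.~Hess and S.~Shamir, \emph{Complete intersections in rational homotopy theory}, J. Pure Appl. Algebra 217 (2013), 636--663.
\bibitem{JMO} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Self homotopy equivalences of classifying spaces of compact connected Lie groups}, Fund. Math. 147 (1995), 99--126.
\bibitem{JM} J.~D.~S.~Jones and J.~McCleary, \emph{String homology, and closed geodesics on manifolds which are elliptic spaces}, arXiv:1409.8643.
\bibitem{La} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.
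\bibitem{LZ} J.~Lannes and S.~Zarati, \emph{Th\'eorie de Smith alg\'ebrique et classification des $H^*V$-$\mathcal U$-injectifs}, Bull. Soc. Math. France 123 (1995), 189--223.
\bibitem{Lu} J.~Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, preprint, 2011.
\bibitem{Mo} F.~Morel, \emph{Ensembles profinis simpliciaux et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996), 347--373.
\bibitem{Pa} D.~S.~Passman, \emph{Group rings satisfying a polynomial identity}, J. Algebra 20 (1972), 103--117.
\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.
\bibitem{Sh} S.~Shamir, \emph{A spectral sequence for the Hochschild cohomology of a coconnective dga}, arXiv:1011.0600.
\bibitem{ZS} O.~Zariski and P.~Samuel, \emph{Commutative Algebra, Volume II}, Van Nostrand, 1960.
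\end{thebibliography}
\end{document}
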